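\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\arabic{enumi})}

\newcommand{\IIi}{$\mathrm{II}_1$ }
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Tr}{Tr}
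\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Amalgamation for Hyperfinite Subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which standard invariants occur for subfactors of the hyperfinite \IIi factor $\R$. We prove that the class of tensor categories realized by $\R$-bimodules is closed under amalgamated free products over amenable subcategories, and that any realization of one side extends to the amalgam. Amalgamation produces standard invariants that cannot be reached through type I algebras. We construct an irreducible hyperfinite subfactor of index $8$ such that no subfactor with the same standard invariant is a limit of commuting squares of type I algebras. This remains true when the algebras have diffuse center and the squares commute only approximately in the norm $\|\cdot\|_{\infty,2}$.
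\end{abstract}

\section{Introduction}

A finite index inclusion of \IIi factors $N\subseteq M$ generates a tower of factors \cite{Jones}, whose relative commutants form the standard invariant. Popa \cite{PopaAx} characterized the standard invariants of extremal subfactors abstractly, by realizing each of them in a nonhyperfinite factor. It is not known whether they all occur inside the hyperfinite \IIi factor $\R$. Grossman and Wiggins \cite{GW} single this out as a major problem of the subject, and it contains Jones's question about the indices of irreducible subfactors of $\R$. In the language of bimodules, one asks which unitary tensor categories can be realized by finite index $\R$-bimodules.

There are four general sources of examples. Amenable standard invariants occur, and occur uniquely \cite{PopaActa,PopaSE,HY,Tomatsu}. Every countable group acts on $\R$, with any prescribed obstruction \cite{Sutherland}, and such actions lead to the subfactors of \cite{BH,BNP}. Commuting squares give further examples \cite{Schou,Bisch45,Kitamura}. Finally, two categories of $\R$-bimodules can be moved into free position by a generic automorphism \cite{Vaes,IMP}.

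As far as we know, every standard invariant obtained in these ways has a realization in which it is carried, exactly or in the limit, by commuting squares of type I algebras. For groups one must allow these algebras to have diffuse center. Approximation by type I algebras is also the basis of Popa's program \cite{PopaRep} for showing that the index of an irreducible subfactor of $\R$ is the squared norm of a graph. It is therefore natural to ask whether every standard invariant occurring in $\R$ has such a type I model.

We give a general realization theorem, and show that it leads outside this class. Suppose that a category $\C$ is the amalgamated free product of subcategories $\C_1$ and $\C_2$ over an amenable subcategory $\C_0$. Theorem \ref{main} says that $\C$ is realized on $\R$ if and only if $\C_1$ and $\C_2$ are. Nothing else is assumed about $\C_1$ and $\C_2$, and $\C_0$ need not be finite, or even finitely generated.

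No compatibility between the type I models of $\C_1$ and $\C_2$ is required in this theorem, and there may be none. We glue two subfactors of index $4$ along a common subfactor of index $2$, and obtain an irreducible subfactor of $\R$ of index $8$. Theorem \ref{notypeI} says that if $N\subseteq M$ is \emph{any} inclusion with this standard invariant, then no type I subalgebra of $M$ can nearly contain a certain finite set while being nearly invariant under $\E_N$. Nicoar\u{a} and Popa \cite{NP} recently found hyperfinite standard invariants that do not arise by iterating a single finite dimensional commuting square. Their examples are amenable, and so are still limits of commuting squares.

Section \ref{prelims} fixes notation and states the results that we quote. In Section \ref{positive} we prove the realization theorem. We first show that an amalgam is determined by its pieces. We then build a model for the amenable category with a large supply of automorphisms commuting with it, and choose one of these to put $\C_1$ and $\C_2$ in free position. Section \ref{example} contains the subfactor of index $8$.

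Let us say what is borrowed and what is left open. The use of Popa's free independence theorem to find a generic automorphism comes from \cite{IPP,Vaes}, where there is no amalgamation. Our model for $\C_0$ is a variant of those in \cite{PopaActa,HY}, and the computation in Lemma \ref{folner} is of a kind used in \cite{HY,NY}. The index $4$ pieces in the example are those of Izumi and Kawahigashi \cite{IK}. The obstruction rests on the familiar fact that Kramers--Wannier duality exchanges broken and unbroken $\mathbb Z_2$ symmetry. We do not decide whether all standard invariants occur in $\R$, and we obtain no new index values, since the Temperley--Lieb--Jones categories do not split as amalgams. What the example shows about the index problem is that a restriction cannot come from a principle providing type I models for all standard invariants that occur in $\R$.

\section{Preliminaries and Notation}\label{prelims}

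We write $\tau$ for the trace on a \IIi factor $M$, $\E_B$ for the trace-preserving conditional expectation onto a von Neumann subalgebra $B$, and $\U(B)$ and $\Z(B)$ for the unitary group and the center of $B$. As in \cite{GW}, a linear map $T$ on $M$ has the norm
\[
\|T\|_{\infty,2}=\sup\{\|Tx\|_2 : x\in M,\ \|x\|\leq 1\}.
\]
We fix a free ultrafilter $\omega$ on $\mathbb N$. The group $\Aut(\R)$ carries the topology of pointwise convergence in $\|\cdot\|_2$, which is a group topology.

Let $\Bim(\R)$ be the tensor category of $\R$-bimodules with finite left and right dimension. Given $N\subseteq\R$, a vector $\xi$ is $N$-\emph{central} if $a\xi=\xi a$ for all $a\in N$, and we call it \emph{central} if $N=\R$. The central vectors of $X$ form the finite dimensional space $\Hom(L^2(\R),X)$. For $\theta\in\Aut(\R)$, let $X^\theta$ be the Hilbert space $X$ with the actions $a\cdot\xi\cdot b=\theta^{-1}(a)\xi\theta^{-1}(b)$. Then $X\mapsto X^\theta$ is a tensor autoequivalence of $\Bim(\R)$. If $\theta=\Ad u$, then $\xi\mapsto u\xi u^*$ is an isomorphism from $X^\theta$ onto $X$.

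A \emph{category} will be a rigid C$^*$-tensor category with simple unit $\one$, with direct sums and subobjects, and with a countable set $\Irr(\C)$ of classes of simple objects. We write $d(X)$ for the dimension, $\Tr_X$ for the categorical trace and $\tr_X=\Tr_X/d(X)$. Subcategories are full and closed under isomorphism and all of these operations. Functors are unitary tensor functors, and their isomorphisms are unitary and monoidal. We suppress associators and tensorators.

A \emph{realization} of $\C$ is a fully faithful functor $F\colon\C\to\Bim(\R)$ such that $F(X)$ has left and right dimension $d(X)$ for all $X$. An extremal standard invariant amounts to a category with a generating Q-system, and it occurs for a subfactor of $\R$ exactly when that category has a realization.

Let $\C_1,\C_2$ be subcategories of $\C$ containing a subcategory $\C_0$. They are \emph{free over} $\C_0$ if
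\begin{equation}\label{free}
\Hom(\one,X_1\otimes\cdots\otimes X_r)=0
\end{equation}
whenever $r\geq 1$ and the $X_j$ are simple objects outside $\C_0$, taken alternately from $\C_1$ and $\C_2$. If they also generate $\C$, we write $\C=\C_1*_{\C_0}\C_2$.

For $\Phi\subseteq\Irr(\C)$, put $\sigma(\Phi)=\sum_{W\in\Phi}d(W)^2$. For $K\subseteq \Irr(\C)$, let $\partial_K\Phi$ be the set of $W\in\Phi$ such that $W\otimes Z$ or $W\otimes\bar Z$ has a simple summand outside $\Phi$ for some $Z\in K$. The category is \emph{amenable} if for every finite $K$ and $\varepsilon>0$ there is a finite $\Phi$ with $\sigma(\partial_K\Phi)<\varepsilon\,\sigma(\Phi)$; see \cite{HI}. Fusion categories are amenable.

We shall need two deep results.

\begin{thm}[Popa, Tomatsu]\label{unique}
If $F$ and $F'$ are realizations of an amenable category, then there is $\theta\in\Aut(\R)$ such that $F'$ is isomorphic to the functor $F^\theta\colon X\mapsto F(X)^\theta$.
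\end{thm}

This is the categorical form of the classification in \cite{PopaActa,PopaSE}. It is Tomatsu's classification of centrally free actions up to approximately inner automorphisms \cite{Tomatsu}, applied to $\R\,\bar\otimes\,B(\ell^2)$. The two actions are centrally free and approximately unitarily equivalent by \cite{MT}. The conjugating automorphism preserves the trace, so it can be cut down to $\R$.

\begin{thm}[Popa]\label{indep}
Let $N\subseteq L$ be a finite index inclusion of \IIi factors, and let $\mathcal X\subseteq L$ be a finite set on which $\E_{N'\cap L}$ vanishes. There is a unitary $w\in N^\omega$ such that
\[
\tau(x_0w^{\epsilon_1}x_1w^{\epsilon_2}\cdots x_{m-1}w^{\epsilon_m})=0
\]
for all $m\geq1$, $\epsilon_i=\pm1$, $x_1,\dots,x_{m-1}\in\mathcal X$ and $x_0\in\mathcal X\cup(N'\cap L)$.
\end{thm}

Indeed, $N'\cap L$ is finite dimensional, so \cite[Theorem 0.1]{PopaInd} gives a diffuse subalgebra of $N^\omega$ that is free independent to $\mathcal X$ relative to $N'\cap L$. Any unitary of trace zero in that subalgebra will do.

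\section{Positive Realization Results for Amalgams}\label{positive}

\begin{thm}\label{main}
Let $\C=\C_1*_{\C_0}\C_2$ with $\C_0$ amenable, and suppose that $\C_2$ has a realization. Then every realization of $\C_1$ extends to a realization of $\C$. In particular, $\C$ has a realization if and only if both $\C_1$ and $\C_2$ do.
\end{thm}

We begin by showing that condition \eqref{free} determines the category. This step does not use amenability.

\begin{lem}\label{rigid}
Let $\C=\C_1*_{\C_0}\C_2$ and $\C'=\C_1'*_{\C_0'}\C_2'$. Suppose $F_i\colon\C_i\to\C_i'$, $i=1,2$, are equivalences whose restrictions to $\C_0$ are isomorphic equivalences onto $\C_0'$. Then $F_1$ extends to an equivalence $\C\to\C'$.
\end{lem}

\begin{proof}
Identify $\C_i$ with $\C_i'$ for $i=0,1,2$. A \emph{letter} is a color $c\in\{1,2\}$ together with an object of $\C_c$, and a \emph{word} $W$ is a nonempty finite sequence of letters. Multiplying the letters in $\C$ and in $\C'$ gives objects $|W|$ and $|W|'$. Put $V(W)=\Hom(\one,|W|)$ and $V'(W)=\Hom(\one,|W|')$. Each of the following moves induces maps on the spaces $V$ and $V'$:
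\begin{enumerate}
\item[(a)] apply a morphism of $\C_c$ to a letter of color $c$;
\item[(b)] change the color of a letter lying in $\C_0$;
\item[(c)] merge two adjacent letters of the same color into their tensor product;
\item[(d)] replace adjacent letters $X\otimes Y,\ X'$, where $Y\in\C_0$, by $X,\ Y\otimes X'$, keeping the colors.
\end{enumerate}
We construct unitaries $\Psi_W\colon V(W)\to V'(W)$ commuting with all moves, by induction on the length of $W$. In length one we use the identity.

For a letter $X$, let $p_X$ be the projection onto its largest summand $X^0$ in $\C_0$. These projections commute with all morphisms. By Frobenius reciprocity, $p_{X\otimes Y}=p_X\otimes1$ and $p_{Y\otimes X}=1\otimes p_X$ for $Y\in\C_0$.

Let $W$ have length $n\geq2$. A \emph{reduction} $\rho$ of $W$ starts from two adjacent letters. If they have the same color, we merge them and put $q_\rho=1$. Otherwise we choose one of them, say $X$, replace it by $X^0$, recolor it and merge, and we let $q_\rho$ be the action of $p_X$. In either case we get a word of length $n-1$, and hence a unitary
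\[
\Psi_\rho\colon q_\rho V(W)\to q_\rho V'(W).
\]
The projections $q_\rho$ commute, and \eqref{free} says that $\prod_\rho(1-q_\rho)=0$ on both $V(W)$ and $V'(W)$. Since $\C_0$ is full, $\Psi_\rho$ commutes with the moves (a), and in particular with every $q_{\rho'}$.

We claim that $\Psi_\rho=\Psi_{\rho'}$ on $q_\rho q_{\rho'}V(W)$. Using (a), we may assume that the letters recolored by $\rho$ or $\rho'$ lie in $\C_0$. If $\rho$ and $\rho'$ merge the same pair, the two shorter words differ by (b). If they merge disjoint pairs, both shorter words lead by (b) and (c) to the word in which both pairs are merged. Suppose finally that they merge the pairs $A,B$ and $B,C$. If neither recolors $B$, both shorter words lead by (b) and (c) to the word containing $A\otimes B\otimes C$ in the color of $B$. Otherwise $B\in\C_0$. After applying (b), we may then suppose that $A\otimes B$ has the color of $A$ and $B\otimes C$ has the color of $C$, and the two words differ by (d). In each case the claim follows from the induction hypothesis.

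Thus the $\Psi_\rho$ combine to a unitary $\Psi_W$, which commutes with (a) and (c) by construction. It commutes with (b), because merging a letter in $\C_0$ into a fixed neighbor is a reduction with $q_\rho=1$ whose result does not depend on the color of that letter. Two words related by (d) have the same projections $q_\rho$, and their corresponding reductions are equal or related by (d). Hence $\Psi_W$ commutes with (d), and the induction is complete.

The construction shows that $V(W)$ is spanned by vectors obtained from $1\in\Hom(\one,\one)$ by moves and their adjoints. It follows that $\Psi$ also respects the insertion of a vector of $V(W)$ between two letters, or at either end, of another word. Now use duality to identify $\Hom(|W_1|,|W_2|)$ with $V(W_2\overline{W_1})$. Identities, compositions and tensor products are all obtained by insertions and moves, so $\Psi$ defines a fully faithful tensor functor $|W|\mapsto|W|'$. It preserves the trace and the inner product $\Tr(f^*g)$, hence also adjoints. Passing to direct sums and subobjects gives the required equivalence.
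\end{proof}

For the rest of the section $\C_0$ is amenable. Fix an object $X\in\C_0$. A family $t$ of morphisms $t_Z\colon Z\to Z\otimes X$, indexed by $Z\in\Irr(\C_0)$, extends uniquely to a natural family indexed by all objects. Put $\|t\|=\sup_Z\|t_Z\|$. For a nonzero object $Y$, define a new family by taking a partial trace:
\[
(P_Yt)_Z=(\tr_Y\otimes\id)(t_{Y\otimes Z}).
\]

\begin{lem}\label{folner}
Let $K\subseteq\Irr(\C_0)$ be finite and let $\varepsilon>0$. There is a nonzero, nonsimple object $Y\in\C_0$ such that for all $X$, all bounded families $t$ and all $Z\in K$,
\[
\|(P_Yt)_Z-1_Z\otimes(P_Yt)_{\one}\|\leq\varepsilon\|t\|.
\]
\end{lem}

\begin{proof}
Fix $Z\in K$. For simple objects $U$ and $W$, let $v$ run over an orthonormal basis of isometries $U\to W\otimes Z$, say $N_{WZ}^U$ in number, and put
\[
S_{U,W}=d(W)\sum_v(\Tr_W\otimes\id)\big((v\otimes1_X)t_Uv^*\big).
\]
By naturality, $\sum_US_{U,W}=d(W)^2(P_Wt)_Z$.

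We can also sum over $W$. Rotating the $v^*$ and multiplying by $(d(W)/d(U))^{1/2}$ gives an orthonormal basis of isometries $W\to U\otimes\bar Z$. Their range projections add up to the identity of $U\otimes\bar Z$, so the sum of the partial traces over $W$ becomes a single partial trace over $U\otimes\bar Z$. The conjugate equations straighten the $Z$ strand, leaving
\[
\sum_WS_{U,W}=d(U)\,1_Z\otimes(\Tr_U\otimes\id)(t_U)=d(U)^2\,1_Z\otimes(P_Ut)_{\one}.
\]

The map $t_U\mapsto S_{U,W}$ is a corner of a completely positive map from $\End(U\otimes(\one\oplus X))$ to $\End(Z\otimes(\one\oplus X))$. Evaluating that map at the identity gives
\[
\|S_{U,W}\|\leq \frac{d(W)d(U)N_{WZ}^U}{d(Z)}\,\|t\|.
\]
These bounds add up to $d(W)^2\|t\|$ over $U$, and to $d(U)^2\|t\|$ over $W$.

For a finite nonempty $\Phi\subseteq\Irr(\C_0)$, set $P_\Phi=\sigma(\Phi)^{-1}\sum_{W\in\Phi}d(W)^2P_W$. Then
\[
\sigma(\Phi)\big((P_\Phi t)_Z-1_Z\otimes(P_\Phi t)_{\one}\big)=\sum_{W\in\Phi,\,U\notin\Phi}S_{U,W}-\sum_{U\in\Phi,\,W\notin\Phi}S_{U,W},
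\]
and the right side has norm at most $2\sigma(\partial_K\Phi)\|t\|$. Choose $\Phi$ with $\sigma(\partial_K\Phi)<\varepsilon\sigma(\Phi)/4$, and let $Y=\bigoplus_{W\in\Phi}W^{\oplus\lfloor l\,d(W)\rfloor}$. As $l\to\infty$, the maps $P_Y$ converge in norm to $P_\Phi$, so any large $l$ will do.
\end{proof}

\begin{prop}\label{model}
There are a realization $F_0$ of $\C_0$, finite dimensional subalgebras $A_0\subseteq A_1\subseteq\cdots$ with weakly dense union in $\R$, and finite index subfactors $N_m\subseteq A_m'\cap\R$, with the following properties:
\begin{enumerate}
\item $\bigcup_n(N_m\cap A_n)$ is weakly dense in $N_m$;
\item a simple bimodule outside $F_0(\C_0)$ has no nonzero $N_m$-central vector;
\item if $0=n_0<n_1<\cdots$ and $w_k\in\U(N_{n_{k-1}}\cap A_{n_k})$, then $\Ad(w_1\cdots w_k)$ converges to an automorphism $\theta$, and $F_0^\theta\cong F_0$.
\end{enumerate}
\end{prop}

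\begin{proof}
Enumerate $\Irr(\C_0)$, beginning with $\one$. We choose objects $Y_1,Y_2,\dots$ inductively, and write $T_{m,n}=Y_n\otimes\cdots\otimes Y_{m+1}$, with $T_{n,n}=\one$. Let $Y_{n+1}$ be given by Lemma \ref{folner} with $\varepsilon=1/(n+1)$. For $K$ we take the simple summands of the objects $T_{m,n}\otimes U$, where $m\leq n$ and $U$ is one of the first $n+1$ simple objects.

For $U\neq0$, let $R_m(U)$ be the von Neumann algebra generated by the increasing union of the algebras $\End(T_{m,n}\otimes U)$, with respect to the normalized categorical trace. The conditional expectations between these algebras are left partial traces. Let $c$ be central in $R_m(U)$, with expectation $c_n$ at level $n$. Each $c_n$ is central, so it is given by a natural family with $X=\one$, which we extend by zero to the remaining simple objects. Since $c_n$ is the partial trace of $c_{n+1}$ over $Y_{n+1}$, it lies within $\|c\|/(n+1)$ of a scalar for all large $n$. Therefore $c$ is a scalar, and $R_m(U)$ is a hyperfinite \IIi factor. Put
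\[
\R=R_0(\one),\qquad A_n=\End(T_{0,n}),\qquad N_m=R_m(\one)\otimes1_{T_{0,m}}.
\]
The expectation $\E_{N_m}$ is the normalized right partial trace over $T_{0,m}$. It follows that $N_m\cap A_n=\End(T_{m,n})\otimes1$ for $n\geq m$, and this gives 1).

For $X\in\C_0$, the weak closure of $\bigcup_n\Hom(T_{0,n},T_{0,n}\otimes X)$ is an off-diagonal corner of $R_0(\one\oplus X)$. Give it the actions $a\xi b=(a\otimes1_X)\circ\xi\circ b$ and the $\R$-valued inner product $\xi^*\eta$, and let $F_0(X)$ be its Hilbert space completion. Morphisms act by composition. As $R_0(\one\oplus X)$ is a factor, the right dimension of $F_0(X)$ is $d(X)$, and there are finitely many $\xi_i$ in the corner with $\sum_i\xi_i\xi_i^*=1$. The map
\[
F_0(X)\otimes F_0(X')\to F_0(X\otimes X'),\qquad\xi\otimes\eta\mapsto(\xi\otimes1_{X'})\eta,
\]
is isometric. It is onto because $\zeta=\sum_i(\xi_i\otimes1)\big((\xi_i^*\otimes1)\zeta\big)$ for every $\zeta$. Hence $F_0$ is a tensor functor. In particular $F_0(\bar X)$ is the dual of $F_0(X)$, so the left dimension is $d(X)$ as well.

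If $\xi\in F_0(X)$ is central, then $\xi^*\xi$ is a scalar, so $\xi$ is a bounded operator. Its expectation $\xi_n$ at level $n$ commutes with $A_n$, and is therefore given by a natural family of norm at most $\|\xi\|$. As before, $\xi_n$ lies within $\|\xi\|/(n+1)$ of $1\otimes\Hom(\one,X)$. Thus $\xi\in1\otimes\Hom(\one,X)$, and Frobenius reciprocity shows that $F_0$ is fully faithful.

To prove 2), put $V=T_{0,m}$ and let $\bar r\colon\one\to V\otimes\bar V$ be a standard coevaluation. The vector $\xi_0=\bar r\otimes1_V$ belongs to $F_0(\bar V\otimes V)$ and is $N_m$-central. It satisfies $\xi_0^*(a\otimes1)\xi_0=d(V)\E_{N_m}(a)$ for $a\in\R$. Consequently $a\otimes b\mapsto d(V)^{-1/2}a\xi_0b$ embeds $L^2(\R)\otimes_{N_m}L^2(\R)$ into $F_0(\bar V\otimes V)$. So $N_m$ has finite index. By Frobenius reciprocity, every simple bimodule with a nonzero $N_m$-central vector is a summand of $L^2(\R)\otimes_{N_m}L^2(\R)$, and hence lies in $F_0(\C_0)$.

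For 3), put $u_k=w_1\cdots w_k$. The unitaries $w_l$ with $l>k$ act on tensor factors to the left of $T_{0,n_k}$. Thus the $\Ad u_k$ converge to an automorphism $\theta$ that agrees with $\Ad u_k$ on $A_{n_k}$. For the same reason, the formulas
\[
\xi\mapsto(u_k\otimes1_X)\,\xi\,u_k^*,\qquad\xi\in\Hom(T_{0,n_k},T_{0,n_k}\otimes X),
\]
are consistent as $k$ varies. They define a unitary bimodule map $F_0(X)^\theta\to F_0(X)$, which is natural in $X$ and respects the products $(\xi\otimes1)\eta$.
\end{proof}

The next lemma will let us choose the unitaries $w_k$ one at a time.

\begin{lem}\label{small}
Let $N\subseteq\R$ have finite index, and let $X_1,\dots,X_r$, $r\geq2$, be bimodules with no nonzero $N$-central vectors. Fix bounded vectors $\xi_j\in X_j$, and let $J$ be the set of all odd or of all even indices. For $w\in\U(N)$, put $\zeta_w=\eta_1\otimes\cdots\otimes\eta_r$, where $\eta_j=w\xi_jw^*$ for $j\in J$ and $\eta_j=\xi_j$ otherwise. If $\Pi$ is the projection onto the central vectors of $X_1\otimes\cdots\otimes X_r$, then
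\[
\inf_{w\in\U(N)}\|\Pi\zeta_w\|=0.
\]
\end{lem}

\begin{proof}
Let $L_1$ be the commutant of the right action of $\R$ on $H=L^2(\R)\oplus X_1\oplus\cdots\oplus X_r$. Then $\R\subseteq L_1$ has finite index, and $L^2(L_1)\cong H\otimes\bar H$ contains each $X_j$. We may thus regard the $\xi_j$ as elements of $L_1$. Form the tower $\R\subseteq L_1\subseteq L_2\subseteq\cdots$, with Jones projections $e_j\in L_{j+1}$. Put $f_1=1$ and $f_j=e_{j-1}\cdots e_1$. Up to a scalar,
\[
y_1\otimes\cdots\otimes y_r\mapsto f_1y_1f_2y_2\cdots f_ry_r
\]
is a unitary bimodule map from the $r$-th tensor power of $L^2(L_1)$ onto $L^2(L_r)$; see \cite{JS}.

The $f_j$ commute with $\R$. Hence $x_j=f_j\xi_j$ lies in a homomorphic image of $X_j$, and so $\E_{N'\cap L_r}(x_j)=0$. The image of $\zeta_w$ is a multiple of the product of the $x_j$, with every second factor conjugated by $w$.

A central vector corresponds to an element $b\in\R'\cap L_r$. By the trace property, $\langle\zeta_w,b\rangle$ is a multiple of
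\[
\tau(x_0\,w\,x_i\,w^*x_{i+1}\,w\cdots w\,x_{i'}\,w^*),
\]
where $i$ and $i'$ are the first and last elements of $J$. Here $x_0$ is the product of $b^*$ with those of $x_1$ and $x_r$ that are not conjugated. Split $x_0$ into its components in $N'\cap L_r$ and in the orthogonal complement. Theorem \ref{indep} then gives a unitary in $N^\omega$ for which these traces vanish for all $b$ in a basis of $\R'\cap L_r$. Representing it by a sequence in $\U(N)$ proves the lemma.
\end{proof}

\begin{prop}\label{generic}
Let $\mathcal D_1,\mathcal D_2\subseteq\Bim(\R)$ be subcategories with countably many simple objects, both containing $F_0(\C_0)$. There is $\theta\in\Aut(\R)$ with $F_0^\theta\cong F_0$ such that $\mathcal D_1$ and $\mathcal D_2^\theta$ are free over $F_0(\C_0)$.
\end{prop}

\begin{proof}
Let $X_1,\dots,X_r$, $r\geq2$, be simple bimodules outside $F_0(\C_0)$, taken alternately from $\mathcal D_1$ and $\mathcal D_2$. Let $J$ be the set of positions assigned to $\mathcal D_2$. For $\theta\in\Aut(\R)$, let $W(\theta)$ be their tensor product with $X_j$ replaced by $X_j^\theta$ for $j\in J$, and let $\Pi_\theta$ be the projection onto its central vectors. Bounded vectors $\xi_j\in X_j$ define a vector $\zeta(\theta)=\xi_1\otimes\cdots\otimes\xi_r$ in $W(\theta)$.

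For $a,b\in\R$ we have
\[
\langle a\zeta(\theta)b,\zeta(\theta)\rangle=\tau\big((\varphi_r\circ\cdots\circ\varphi_1)(a)\,b\big),
\]
where $\varphi_j$ is the map $x\mapsto\langle\xi_j,x\xi_j\rangle_\R$, conjugated by $\theta$ when $j\in J$. This expression is continuous in $\theta$. Now $\|\Pi_\theta\zeta(\theta)\|$ is the infimum of the norms of the convex combinations of the vectors $y\zeta(\theta)y^*$, $y\in\U(\R)$. So for each $l\geq1$ the set
\begin{equation}\label{open}
\{\theta\in\Aut(\R):\|\Pi_\theta\zeta(\theta)\|<1/l\}
\end{equation}
is open.

In each simple bimodule, fix the countable set of vectors $\eta a$, where $\eta$ runs over a finite right basis and $a$ over a countable $\|\cdot\|_2$-dense subset of the unit ball of $\R$ containing $1$. With the $\xi_j$ taken from these sets, the vectors $\zeta(\theta)$ are total in $W(\theta)$ for every $\theta$. List all the resulting sets \eqref{open} as $O_1,O_2,\dots$. It suffices to find a $\theta$ of the form in Proposition \ref{model}, 3), lying in every $O_k$.

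Suppose that $n_1,\dots,n_{k-1}$ and $w_1,\dots,w_{k-1}$ have been chosen. Put $m=n_{k-1}$ and $u=w_1\cdots w_{k-1}$, and consider the data defining $O_k$. For $w\in\U(N_m)$ and $\theta=\Ad(wu)$, the bimodule $W(\theta)$ is isomorphic to $X_1\otimes\cdots\otimes X_r$. This isomorphism takes $\zeta(\theta)$ to the vector $\zeta_w$ of Lemma \ref{small}, formed with $u\xi_ju^*$ in place of $\xi_j$ for $j\in J$. By that lemma and Proposition \ref{model}, 2), there is a $w$ with $\Ad(wu)\in O_k$.

Since $O_k$ is open, Proposition \ref{model}, 1), allows us to take $w=w_k$ in some $N_m\cap A_n$. Note that $w_k$ commutes with $u$. Choose $n_k>\max(m,n)$ so large that every automorphism agreeing with $\Ad(uw_k)$ on $A_{n_k}$ belongs to $O_k$. The limit $\theta$ of this construction then lies in every $O_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_1$ and $F_2$ be realizations of $\C_1$ and $\C_2$. By Theorem \ref{unique}, we may transport the data of Proposition \ref{model} by an automorphism so that $F_1|_{\C_0}\cong F_0$. We may also conjugate $F_2$ so that $F_2|_{\C_0}\cong F_0$.

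Apply Proposition \ref{generic} to the images of $F_1$ and $F_2$. The functors $F_1$ and $F_2^\theta$ have isomorphic restrictions to $\C_0$, and their images are free over $F_0(\C_0)$. By Lemma \ref{rigid}, $F_1$ extends to an equivalence from $\C$ onto the subcategory of $\Bim(\R)$ that these images generate. Tensor products and summands of extremal bimodules are extremal, so this equivalence is a realization. The converse in the last assertion follows by restriction.
\end{proof}

Since the realization of $\C_1$ is left unchanged, the theorem can be applied infinitely many times.

\begin{cor}\label{trees}
Let $\C$ be the union of subcategories $\C^{(1)}\subseteq\C^{(2)}\subseteq\cdots$, where $\C^{(n+1)}=\C^{(n)}*_{\mathcal A_n}\mathcal B_n$ and each $\mathcal A_n$ is amenable. If $\C^{(1)}$ and all the $\mathcal B_n$ have realizations, then so does $\C$. In particular, an extremal standard invariant occurs for a subfactor of $\R$ whenever its category of bimodules is built in this way from amenable categories.
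\end{cor}

\section{A Hyperfinite Subfactor that is Not a Limit of Commuting Squares}\label{example}

Call a pair of involutive automorphisms $(g,h)$ of a \IIi factor \emph{twisted} if $\gamma=gh$ is outer and there is a unitary $u$ with
\begin{equation}\label{twist}
\gamma^3=\Ad u,\qquad\gamma(u)=\lambda u,\qquad\lambda\neq1.
\end{equation}
Then $g$ and $h$ generate a copy of $S_3$ in the outer automorphism group. Twisted pairs exist on $\R$. Indeed, by \cite{JonesFin} there is a copy of $S_3$ in $\Out(\R)$ whose obstruction has order $3$ in $H^3(S_3,\mathbb T)\cong\mathbb Z_6$. This class is nontrivial on the subgroup of order $3$ and trivial on those of order $2$, so two of the reflections lift to a twisted pair.

Let $(k,h')$ be a twisted pair on $Q\cong\R$. Put $P=Q\rtimes_k\mathbb Z_2$, and let $g$ be the dual involution, so that $P^g=Q$. All outer involutions of $\R$ are conjugate \cite{Connes}, so there is an $h$ for which $(g,h)$ is a twisted pair on $P$. We obtain a chain of inclusions of index $2$,
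\begin{equation}\label{chain}
N=Q^{h'}\ \subseteq\ Q\ \subseteq\ P\ \subseteq\ M=P\rtimes_h\mathbb Z_2.
\end{equation}
The $P$-bimodules arising from $N\subseteq P$ and from $Q\subseteq M$ form two fusion categories, which share the subcategory generated by $g$. By Proposition \ref{generic} they can be made free over it. The results below hold for every choice of $h$.

\begin{lem}\label{irred}
The inclusion $N\subseteq M$ is an irreducible hyperfinite subfactor of index $8$.
\end{lem}

\begin{proof}
Only irreducibility needs proof. Identify automorphisms with the invertible bimodules that they define. As a $Q$-bimodule, $L^2(M)=\one\oplus k\oplus X$, where $X$ is the restriction of the $P$-bimodule $h$ and has dimension $2$. Since $L^2(P)\otimes_QL^2(P)=\one\oplus g$, Frobenius reciprocity gives
\[
\dim\End(X)=\#\{(a,b)\in\mathbb Z_2^2:g^ahg^b=h\text{ in }\Out(P)\}=1.
\]
Likewise $N'\cap M\cong\Hom(\one\oplus h',\one\oplus k\oplus X)$. This space is one dimensional, because $h'$ differs from both $1$ and $k$ in $\Out(Q)$ and $X$ is simple.
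\end{proof}

From now on, $N\subseteq M$ denotes an arbitrary inclusion of \IIi factors with the same standard invariant as \eqref{chain}. The standard invariant determines the intermediate subfactors \cite{BischInt}, together with the tensor categories of bimodules that they generate. Each inclusion of index $2$ is a crossed product by $\mathbb Z_2$ \cite{Goldman}, and \eqref{twist} is a statement about the associator of the bimodules $\one,\gamma,\gamma^2$. Hence $N\subseteq M$ again has the form \eqref{chain}, with twisted pairs $(k,h')$ and $(g,h)$.

Choose self-adjoint unitaries $r\in Q$, $v\in P$ and $t\in M$ with
\[
Q=N\oplus Nr,\qquad P=Q\oplus Qv,\qquad M=P\oplus Pt,
\]
the sums being orthogonal, and with $k=\Ad v$ on $Q$ and $h=\Ad t$ on $P$. Let $u\in P$ and $u'\in Q$ be the unitaries in \eqref{twist} for the two pairs, and put
\[
S=\{r,v,t,u,u'\}.
\]

\begin{thm}\label{notypeI}
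There is $\varepsilon>0$ such that every type I von Neumann subalgebra $A\subseteq M$ satisfies
\[
\max_{x\in S}\|x-\E_A(x)\|_2+\|(\id-\E_A)\E_N\E_A\|_{\infty,2}\geq\varepsilon.
\]
\end{thm}

An automorphism of a type I algebra that fixes the center pointwise is inner. We need a form of this fact for ultraproducts. It is related to the perturbation theorems of \cite{Christensen,PSS}, but has a short direct proof.

\begin{lem}\label{inner}
Let $\bB=\prod_\omega B_n$ be a nonzero tracial ultraproduct of finite type I algebras. Let $\alpha$ be an automorphism of $\bB$ that fixes $\Z(\bB)$ pointwise and is induced by a bounded sequence of completely positive maps $\varphi_n\colon B_n\to B_n$. Then $\alpha$ is inner on $\bB y$ for some nonzero central projection $y$.
\end{lem}

\begin{proof}
Every bounded sequence represents an element of $\bB$. So an identity satisfied by $\alpha$ holds for the $\varphi_n$ in $\|\cdot\|_2$, uniformly on unit balls, as $n\to\omega$. In particular, $c^*\varphi_n(cb)-\varphi_n(b)\to0$ uniformly over central unitaries $c$ and contractions $b$.

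For a finite partition of $1$ into central projections $z_i$, the map $b\mapsto\sum_iz_i\varphi_n(z_ib)$ is completely positive. It is the average of $c^*\varphi_n(cb)$ over the unitaries $c=\sum_i\pm z_i$. A point-weak limit along finer partitions is a $\Z(B_n)$-linear completely positive map $\psi_n$, and the $\psi_n$ still induce $\alpha$. Let $K=\sup_n\|\varphi_n\|$, which also bounds the $\|\psi_n\|$.

Write $B_n=\prod_dM_d(\mathbb C)\otimes L^\infty(\Omega_d)$. In each fiber, diagonalizing the Choi matrix gives
\[
\psi_n(b)=\sum_ja_jba_j^*,\qquad\tr(a_i^*a_j)=\delta_{ij}\mu_j,\qquad\mu_1\geq\mu_2\geq\cdots,
\]
with measurable dependence on the fiber. Here $\tr$ is the normalized trace, $\sum_j\mu_j\leq K$ and $\|a_1\|^2\leq K$. Integration against Haar measure on $U(d)$ yields
\begin{equation}\label{haar}
\int\psi_n(w)a_1w^*\,dw=\mu_1a_1,\qquad
\int\tr\big(\psi_n(w)^*\psi_n(w)\big)\,dw=\sum_j\mu_j^2\leq K\mu_1.
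\end{equation}
Since $\alpha$ maps unitaries to unitaries, the second formula shows that $\lim_\omega\tau(\mu_1)>0$. The bounded sequence $x_n=\mu_1a_1$ has $\|x_n\|_2^2=\tau(\mu_1^3)$, so it defines a nonzero $x\in\bB$.

For $b\in\U(B_n)$, the first formula in \eqref{haar} and the invariance of Haar measure in each fiber give
\[
\psi_n(b)x_nb^*-x_n=\int\big(\psi_n(b)\psi_n(w)-\psi_n(bw)\big)a_1w^*b^*\,dw,
\]
where $w$ runs over the compact group $\prod_dU(d)$. The right side tends to zero in $\|\cdot\|_2$, uniformly in $b$. Thus $\alpha(b)x=xb$ for all $b\in\bB$. It follows that $x^*x$ and $xx^*$ are central. Their supports are equivalent central projections, and so are equal. The polar part of $x$ implements $\alpha$ on this support.
\end{proof}

Suppose that Theorem \ref{notypeI} fails, and choose type I subalgebras $A_n$ along which its left side tends to zero. Then $\bA=\prod_\omega A_n\subseteq M^\omega$ contains $S$ and is invariant under $\E_N$. We use the same symbol for a map and its ultrapower. The formulas
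\[
\E_Q(x)=\E_N(x)+\E_N(xr)r,\qquad\E_P(x)=\E_Q(x)+\E_Q(xv)v
\]
show that $\bA$ is also invariant under $\E_Q$ and $\E_P$. Put
\[
\bP=\bA\cap P^\omega,\qquad\bQ=\bA\cap Q^\omega.
\]
The algebra $\bP$ is invariant under $g=2\E_Q-\id$ and $h=\Ad t$, and $\bQ$ is invariant under $k=\Ad v$ and $h'=2\E_N-\id$. Moreover, $\bQ=\bP^g$, and $\bP$ is the fixed point algebra in $\bA$ of the involution $2\E_P-\id$ of $M$.

\begin{lem}\label{tame}
Let $(\bC,L)$ be one of the pairs $(\bA,M)$, $(\bP,P)$, $(\bQ,Q)$, and let $y\in\Z(\bC)$ be a nonzero projection.
\begin{enumerate}
\item There is a nonzero projection $p\leq y$ in $\bC'\cap\bA$ with $p\bA p=\bC p$.
\item If $\alpha\in\Aut(L)$ satisfies $\alpha(\bC)=\bC$ and fixes $\Z(\bC)y$ pointwise, then $\alpha$ is inner on $\bC y_0$ for some nonzero projection $y_0\leq y$ in $\Z(\bC)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that 1) implies 2). The element $e=\E_L(p)$ lies in $\Z(\bC)y$. After cutting $p$ by a spectral projection of $e$, we may assume that $e$ is invertible on its support $y_1$. Then $c\mapsto cp$ is an isomorphism from $\bC y_1$ onto $p\bA p$, and it carries $\alpha$ to the automorphism
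\[
x\mapsto p\,\alpha\big(e^{-1/2}\E_L(x)e^{-1/2}\big)\,p.
\]
Represent $p$ by projections $p_n\in A_n$, and $e^{-1/2}$ by a bounded sequence $f_n\in L$. This automorphism is induced by the completely positive maps
\[
x\mapsto p_n\E_{A_n}\big(\alpha(f_n\E_L(x)f_n^*)\big)p_n
\]
on $p_nA_np_n$. It fixes the center, so Lemma \ref{inner} gives 2).

Statement 1) is trivial for $\bA$. It remains to show that if both statements hold for $\bC$, then 1) holds for the fixed point algebra $\bD=\bC^s$ of an involution $s\in\Aut(L)$ preserving $\bC$. Let $y\in\Z(\bD)$ be a nonzero projection, and let $z$ be its central support in $\bC$. We first find a nonzero projection $p_1\leq y$ in $\bD'\cap\bC$ with $p_1\bC p_1=\bD p_1$.

If $s$ does not fix $\Z(\bC)z$ pointwise, there is a nonzero projection $z_1\leq z$ in $\Z(\bC)$ with $z_1s(z_1)=0$. Then $\bC z_1=\bD z_1$, and we take $p_1=yz_1$. Otherwise, 2) gives a nonzero projection $z_1\leq z$ in $\Z(\bC)$ such that $s=\Ad w$ on $\bC z_1$. As $w^2$ is central, we may take $w$ self-adjoint. Its spectral projections $w_\pm$ are central in $\bD$ and satisfy $w_\pm\bC w_\pm=\bD w_\pm$. One of the projections $yw_\pm$ is nonzero, and we take it for $p_1$.

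Now apply 1) for $\bC$ to the central support of $p_1$ in $\bC$, obtaining a projection $p_2$. Then $p=p_1p_2$ is a nonzero projection in $\bD'\cap\bA$, and $p\bA p=p_1\bC p_1p_2=\bD p$.
\end{proof}

\begin{lem}\label{third}
Let $z$ be the largest projection in $\Z(\bP)$ such that $g$ fixes $\Z(\bP)z$ pointwise, and let $z'$ be the largest projection in $\Z(\bQ)$ such that $k$ fixes $\Z(\bQ)z'$ pointwise. Then $\tau(z)\leq\frac13$ and $\tau(z')\leq\frac13$.
\end{lem}

\begin{proof}
Since $u\in\bP$, the automorphism $\gamma^3$ is trivial on $\Z(\bP)$. So $g$ and $h$ define an action of $S_3$ on this center.

Suppose that $\gamma$ fixes $\Z(\bP)y$ pointwise for some nonzero central projection $y$. By Lemma \ref{tame}, $\gamma=\Ad w$ on $\bP y_0$ for a nonzero central projection $y_0$ and a unitary $w\in\bP y_0$. Then $uy_0=cw^3$ with $c$ central, so $\gamma(uy_0)=uy_0$. This contradicts \eqref{twist}.

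The projections $z$, $\gamma(z)$ and $\gamma^2(z)$ are the fixed parts of the three reflections in $S_3$. The product of two distinct reflections is $\gamma^{\pm1}$, so these projections are pairwise orthogonal. They have equal traces, whence $\tau(z)\leq\frac13$. The same argument applies to $(k,h')$, since $u'\in\bQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notypeI}]
The involution $g$ acts freely on $\Z(\bP)(1-z)$. By maximality, $1-z=z_1+g(z_1)$ for a projection $z_1\in\Z(\bP)$ orthogonal to $g(z_1)$. The projection $1-z$ is central in $\bQ$, and $x\mapsto xz_1$ is an isomorphism from $\bQ(1-z)$ onto $\bP z_1$, with inverse $x\mapsto x+g(x)$. Consequently
\[
\Z(\bQ)(1-z)\subseteq\Z(\bP).
\]
Since $v\in\bP$, the automorphism $k=\Ad v$ fixes this algebra pointwise. Thus $z'\geq1-z$, and $\tau(z)+\tau(z')\geq1$. This contradicts Lemma \ref{third}.
\end{proof}

If a subalgebra $A\subseteq M$ forms a commuting square with $N$, then $\E_N(A)\subseteq A$, and the second term in Theorem \ref{notypeI} vanishes. Together with Lemma \ref{irred}, this gives

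\begin{cor}
There is an irreducible subfactor of $\R$ of index $8$ such that no inclusion of \IIi factors with the same standard invariant is the closure of an increasing union of commuting squares of type I algebras.
\end{cor}

\end{document}
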